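\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbf{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Fair and efficient allocations with matroid constraints:\\
A counterexample and tight bounds for categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a matroid on a set $V$ of indivisible goods and $n$ agents with additive values, we ask for a partition of $V$ into $n$ independent sets that is envy-free up to one good (EF1) and Pareto optimal. Without the matroid, such a partition always exists. Cookson, Shah, and Verma (2026) proved the same for bundles of balanced sizes, and suggested that the two properties may be compatible under matroid constraints in general.

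We show that they are not. For every $n\ge3$ and every $k$, there are instances with a graphic matroid, and with a transversal matroid, in which no Pareto optimal partition is envy-free up to $k$ goods. Three agents are needed for these classes: with two agents, EF1 and Pareto optimality are compatible under every matroid representable in characteristic zero. For partition matroids, that is, category constraints, we prove that some fractionally Pareto optimal partition is envy-free up to $O(\sqrt n)$ goods, and that this order is best possible. The upper bound is obtained by viewing the $n$ bundles as one solution of a matroid intersection problem on $n$ copies of $V$.
\end{abstract}

\section{Introduction}\label{sec:intro}

\emph{Envy-freeness up to one good} and \emph{Pareto optimality} are the standard criteria of fairness and efficiency for indivisible goods. A central theorem of fair division, due to Caragiannis et al.~\cite{CKM}, states that both can be met at once when values are additive. In applications such as course allocation and shift scheduling, however, an agent cannot accept an arbitrary bundle. The usual model of such restrictions is a matroid.

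Let $M=(V,\I)$ be a matroid with ground set $V$ and independent set family $\I$. The elements of $V$ are called \emph{goods}. Each \emph{agent} $i\in[n]:=\{1,\dots,n\}$ has a weight function $w_i\colon V\to\R_+$, and values $X\subseteq V$ at $w_i(X):=\sum_{v\in X}w_i(v)$. An \emph{allocation} is a partition $(X_1,\dots,X_n)$ of $V$ into possibly empty members of $\I$. Thus all allocations in this paper are complete, and an \emph{instance} is always assumed to have at least one.

An allocation is \emph{envy-free up to $k$ goods} (EF$k$) if, for all $i,j\in[n]$, there is $R\subseteq X_j$ with $|R|\le k$ and $w_i(X_i)\ge w_i(X_j\setminus R)$. It is \emph{Pareto optimal} (PO) if no allocation gives every agent at least as much value and some agent more. It is \emph{fractionally Pareto optimal} (fPO) if no probability distribution over allocations does so in expectation. We study the following two problems.
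\begin{align*}
({\rm P}^n_k)\qquad&
\begin{array}{ll}
\text{Find}\quad&\text{an allocation $(X_1,\dots,X_n)$}\\
\text{such that}\quad&\text{it is EF$k$ and PO.}
\end{array}\\
({\rm F}^n_k)\qquad&
\begin{array}{ll}
\text{Find}\quad&\text{an allocation $(X_1,\dots,X_n)$}\\
\text{such that}\quad&\text{it is EF$k$ and fPO.}
\end{array}
\end{align*}
Every solution of $({\rm F}^n_k)$ is a solution of $({\rm P}^n_k)$. For the free matroid, $({\rm P}^n_1)$ is solvable by \cite{CKM}, and $({\rm F}^n_1)$ by Barman, Krishnamurthy, and Vaish~\cite{BKV}.

Fairness alone has been studied for several classes of matroids. Biswas and Barman~\cite{BB} obtained EF1 allocations for partition matroids, and Cookson and Shah~\cite{CS} for transversal matroids. Oki and Schwarcz~\cite{OS} treated two agents and matroids representable in characteristic zero. B\'erczi, Liu, Reis, and Tarnawski~\cite{BLRT} treated arbitrary matroids and identical values.

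Less is known once efficiency is required. Cookson, Ebadian, and Shah~\cite{CES} showed that, for base-orderable matroids, some PO allocation satisfies the EF1 inequalities up to a factor of $1/2$. They obtained the same factor for all matroids when goods may be discarded. For partition matroids, Shoshan, Hazon, and Segal-Halevi~\cite{SHS} solved $({\rm P}^2_1)$, and Igarashi and Meunier~\cite{IM} found PO allocations in which any one agent can be made envy-free by reallocating $O(n^2)$ items. Cookson, Shah, and Verma~\cite{CSV} recently established the compatibility of EF1 and PO for bundles of balanced sizes; for partition matroids, their method removes one good from each category. They suggested that EF1 and PO might be compatible under matroid constraints in general. The incompatibility results of \cite{CN,MS} do not decide this question, because they use nonadditive values.

Our purpose is to answer the question, and to determine how much fairness is compatible with fractional efficiency under partition matroids. We start from an idea of Iwamasa and Takazawa~\cite{IT}, who optimized over $n$ bases subject to conditions on their intersection. They placed the bases in $n$ disjoint copies of $V$. Requirements on a single base then live inside one copy, while the interaction lives on the laminar family formed by the $n$ copies of each element. The result is an intersection of only two structures, however large $n$ is, and optimality is certified by potentials.

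An allocation fits this picture, with the interaction saying that each good is used exactly once. The potentials become prices. Moreover, we are free to impose further laminar conditions inside each copy without losing integrality. This yields the first part of our existence theorem.

\begin{theorem}\label{thm:yes}
\begin{enumerate}
\item[{\rm(1)}] There is $k=O(\sqrt n)$, depending only on $n$, such that $({\rm F}^n_k)$ has a solution whenever $M$ is a partition matroid.
\item[{\rm(2)}] Problem $({\rm P}^2_1)$ has a solution whenever $M$ is representable over a field of characteristic zero.
\end{enumerate}
\end{theorem}

The same picture shows where to look for obstructions. Two solutions of a matroid intersection problem can differ by a long exchange cycle, no proper part of which can be carried out. We use such cycles in two ways to obtain our main result.

\begin{theorem}\label{thm:no}
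\begin{enumerate}
\item[{\rm(1)}] For all $n\ge3$ and $k\ge1$, there is an instance with $2n(3nk+1)$ goods and values in $\{0,1,2\}$ in which $({\rm P}^n_k)$ has no solution. The matroid can be chosen to be graphic, and it can be chosen to be transversal.
\item[{\rm(2)}] If $1\le k<\sqrt{(n-1)/2}$, there is an instance with a partition matroid of unit capacities in which $({\rm F}^n_k)$ has no solution.
\end{enumerate}
\end{theorem}

Some consequences deserve mention.
\begin{itemize}
\item EF1 and PO are incompatible under matroid constraints, already for three agents and $60$ goods. This happens even for transversal matroids, where EF1 alone is always attainable. No bound on the number of removed goods that depends only on $n$ restores compatibility.
\item Graphic and transversal matroids are representable over the reals. For each of these classes, $({\rm P}^n_1)$ is therefore always solvable if and only if $n\le2$.
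\item For partition matroids, the least $k$ for which $({\rm F}^n_k)$ is always solvable is $\Theta(\sqrt n)$. To our knowledge, no sublinear bound independent of the number of categories was known, even for $({\rm P}^n_k)$.
\item EF1 and fPO are incompatible under partition matroids for every $n\ge4$. Hence no argument that ends with a maximizer of a positively weighted sum of values can solve $({\rm P}^n_1)$ for this class.
\end{itemize}
Two related questions are not settled here: $({\rm P}^n_1)$ for partition matroids, and the variant in which the output may leave goods unallocated.

We proceed in the following order. Section~\ref{sec:prel} collects the tools. Sections~\ref{sec:part} and~\ref{sec:two} prove the two parts of Theorem~\ref{thm:yes}. Section~\ref{sec:no}, which can be read independently, proves Theorem~\ref{thm:no}. Section~\ref{sec:disc} discusses what remains open.

\section{Preliminaries}\label{sec:prel}

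For vectors $f,y$ on a finite set $U$ and for $S\subseteq U$, we write $f(S):=\sum_{u\in S}f(u)$ and $\ip fy:=\sum_{u\in U}f(u)y(u)$. The characteristic vector of $S$ is $\chi_S$. We abbreviate $S\cup\{u\}$ and $S\setminus\{u\}$ to $S+u$ and $S-u$. A good is \emph{worthless} if all agents value it at zero. The \emph{envy} of $i$ toward $j$ is $w_i(X_j)-w_i(X_i)$. An allocation that maximizes $\sum_i\lambda_iw_i(X_i)$ for some positive $\lambda_1,\dots,\lambda_n$ is fPO.

In a \emph{partition matroid}, $V$ is divided into a family $\C$ of \emph{categories}, each $C\in\C$ has a positive integer \emph{capacity} $s_C$, and $X$ is independent if $|X\cap C|\le s_C$ for all $C$. A set family is \emph{laminar} if any two of its members are nested or disjoint. The incidence matrix of the union of two laminar families is totally unimodular, which gives the following form of the integrality of matroid intersection.

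\begin{lemma}[Edmonds; see {\cite[Chapter 41]{Sch}}]\label{lem:laminar}
Let $\mathcal L_1,\mathcal L_2$ be laminar families on a finite set $U$. Every $x\in[0,1]^U$ is a convex combination of vectors $y\in\{0,1\}^U$ that satisfy $\lfloor x(S)\rfloor\le y(S)\le\lceil x(S)\rceil$ for every $S\in\mathcal L_1\cup\mathcal L_2$ and every singleton $S$.
\end{lemma}

We also need a version of Spencer's discrepancy theorem~\cite{Spe} in which one vector is selected from each of several sets.

\begin{lemma}[Ambrus and Bozzai~\cite{AB}]\label{lem:balance}
There is an absolute constant $\kappa>0$ with the following property. If $Z_1,\dots,Z_h\subseteq[-1,1]^D$ are finite sets, each containing the origin in its convex hull, then there are $z_c\in Z_c$ $(c\in[h])$ with $\|z_1+\dots+z_h\|_\infty\le\kappa\sqrt D$.
\end{lemma}

The last tool is a classical fact on inclusion matrices~\cite{Got}, whose short proof we recall.

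\begin{lemma}\label{lem:inclusion}
Let $S$ be a finite set and $|S|/2<j\le|S|$. Let $\varphi$ be a function from the $j$-element subsets of $S$ to a field of characteristic zero. If $\sum_{v\in S\setminus K}\varphi(K+v)=0$ for every $(j-1)$-element subset $K$ of $S$, then $\varphi=0$.
\end{lemma}
\begin{proof}
Let $D_j$ be the inclusion matrix whose rows are the $(j-1)$-element subsets of $S$ and whose columns are the $j$-element subsets. Comparing entries gives
\[
D_j^\top D_j=D_{j+1}D_{j+1}^\top+(2j-|S|)I .
\]
This matrix is positive definite. Hence the integer matrix $D_j$ has full column rank over the rationals, and so over every field of characteristic zero.
\end{proof}

\section{Solving $({\rm F}^n_k)$ for partition matroids via disjoint copies}\label{sec:part}

Let $M$ be a partition matroid, and put $d:=\lceil\kappa\sqrt{3n}\rceil$. This section shows that $({\rm F}^n_{4d})$ has a solution. We first find a fractional optimum in which all bundles have the same price after their most expensive parts are trimmed. We then round it without leaving the optimal face. Fixed-point arguments over welfare weights have been used for related problems in \cite{CSV,IM,Mah}, and the deduction of fairness from prices goes back to \cite{BKV}.

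\subsection{Potentials with equal trimmed prices}

We begin with two modifications of the instance. Choose $\delta>0$ such that $n(d+1)\delta$ is smaller than every positive number of the form $w_i(S)-w_i(T)$ with $S,T\subseteq V$. Add a category $C_0$ of capacity $3n(d+1)$ consisting of $n(d+1)$ \emph{tokens}, each worth $\delta$ to every agent. Then add worthless goods to every category $C$, including $C_0$, until $|C|=ns_C$. Every allocation now gives each agent exactly $s_C$ goods of $C$.

It suffices to find, in the new instance, an EF$4d$ allocation that maximizes a positively weighted sum of values. Indeed, categories are allocated independently, so deleting the added goods leaves a maximizer for the original instance. The deletion lowers the value of a bundle by at most $n(d+1)\delta$, and so preserves EF$4d$ by the choice of $\delta$. From now on, $V$ and $\C$ refer to the new instance.

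Let $\tilde V:=[n]\times V$ be the union of $n$ disjoint copies of $V$, and write a vector on $\tilde V$ as $x=(x_1,\dots,x_n)$. Allocations are the integer points of
\[
Q:=\Bigl\{x\in\R_+^{\tilde V}\Bigm| x_i(C)=s_C\ \ (i\in[n],\,C\in\C),\quad \sum_{i=1}^nx_i(v)=1\ \ (v\in V)\Bigr\}.
\]
For $\lambda\in\R_+^n$, consider the following two linear programs.
\begin{align*}
({\rm W}(\lambda))\qquad&
\begin{array}{ll}
\text{Maximize}\quad&\displaystyle\sum_{i=1}^n\lambda_i\ip{w_i}{x_i}\\
\text{subject to}\quad&x\in Q.
\end{array}\\
({\rm D}(\lambda))\qquad&
\begin{array}{lll}
\text{Minimize}\quad&\displaystyle p(V)+\sum_{i=1}^n\sum_{C\in\C}s_Cq_{i,C}\\
\text{subject to}\quad&p(v)+q_{i,C}\ge\lambda_iw_i(v)&(i\in[n],\ v\in C\in\C),\\
&p\ge0,\quad q\ge0.
\end{array}
\end{align*}
Replacing the equations of $Q$ by upper bounds does not change the optimal value of $({\rm W}(\lambda))$. This is because values are nonnegative and, in each category, the unused capacity equals the unused amount of goods. The dual of the relaxed program is $({\rm D}(\lambda))$. Hence the two optimal values coincide, and feasible solutions $x$ and $(p,q)$ are both optimal if and only if
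\begin{equation}\label{eq:cs}
x_i(v)>0\quad\Longrightarrow\quad p(v)+q_{i,C}=\lambda_iw_i(v)\qquad(i\in[n],\ v\in C\in\C).
\end{equation}
We call $p(v)$ the \emph{price} of $v$.

Let $W:=\max_iw_i(V)$. For $\tau\ge0$, put $p^\tau(v):=\min\{p(v),\tau\}$. The \emph{trimmed price} of $y\in[0,1]^V$ is
\[
\pi(y,p):=\max_{0\le\tau\le W}\bigl(\ip{p^\tau}{y}-d\tau\bigr).
\]
It is continuous in $(y,p)$. One may think of it as the price of $y$ after the most expensive $d$ units have been removed, although we use only the formula.

\begin{lemma}\label{lem:fixed}
There are a positive vector $\lambda$ and optimal solutions $x$ of $({\rm W}(\lambda))$ and $(p,q)$ of $({\rm D}(\lambda))$ such that all prices are at most $W$ and $\pi(x_1,p)=\dots=\pi(x_n,p)$.
\end{lemma}
\begin{proof}
Fix $\varepsilon$ with $0<\varepsilon<\delta/(nW)$. Since $\delta\le W$, the set
\[
\Lambda:=\Bigl\{\lambda\in\R^n\Bigm|\sum_i\lambda_i=1,\ \lambda_i\ge\varepsilon\ (i\in[n])\Bigr\}
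\]
is nonempty. For $\lambda\in\Lambda$ the common optimal value is at most $W$. Thus every optimal $(p,q)$ lies in the box $B$ of vectors with entries in $[0,W]$.

Map a point $(\lambda,x,(p,q))$ of $\Lambda\times Q\times B$ to the product of three sets: the minimizers of $\sum_i\mu_i\pi(x_i,p)$ over $\mu\in\Lambda$, the optimal solutions of $({\rm W}(\lambda))$, and those of $({\rm D}(\lambda))$. This product is nonempty and convex. The map has a closed graph, because $\pi$ is continuous and the optimal value is continuous in $\lambda$. Kakutani's theorem therefore gives a point $(\lambda,x,(p,q))$ that belongs to its own image.

Put $P:=\min_i\pi(x_i,p)$. Since $\lambda$ is one of the minimizers, every agent $i$ with $\lambda_i>\varepsilon$ has $\pi(x_i,p)=P$. It remains to show that no weight equals $\varepsilon$. By \eqref{eq:cs} and $q\ge0$,
\begin{equation}\label{eq:low}
\lambda_j=\varepsilon\quad\Longrightarrow\quad
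\pi(x_j,p)\le\ip p{x_j}\le\varepsilon\ip{w_j}{x_j}<\delta/n .
\end{equation}

The capacity of $C_0$ exceeds the number of tokens, so every agent $i$ holds a positive amount of some worthless good of $C_0$. Then \eqref{eq:cs} gives $q_{i,C_0}=0$. As some weight is at least $1/n$, every token has price at least $\delta/n$. Some agent $i$ holds at least $d+1$ units of tokens, and taking $\tau=\delta/n$ shows that $\pi(x_i,p)\ge\delta/n$. By \eqref{eq:low} this agent has $\lambda_i>\varepsilon$, and hence $P\ge\delta/n$. A second use of \eqref{eq:low} shows that all weights exceed $\varepsilon$.
\end{proof}

\subsection{Rounding inside the optimal face}

Fix $\lambda,x,p,q$ as in Lemma~\ref{lem:fixed}, and let $P$ be the common trimmed price. Order $V$ by nonincreasing price, with ties broken arbitrarily. A \emph{prefix} of a subset of $V$ is an initial segment of it in this order. A function $f\colon V\to[0,1]$ is \emph{monotone} if it is nonincreasing along the order.

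In the next lemma, we add a chain of prefix conditions to each copy of each category. This use of prefixes is known from random assignment~\cite{BCKM}. It keeps the error within one per category, and Lemma~\ref{lem:balance} then makes the errors of different categories cancel.

\begin{lemma}\label{lem:round}
For each $i\in[n]$, let $f_{i,1},f_{i,2},f_{i,3}$ be monotone functions. There is an allocation $(X_1,\dots,X_n)$ such that $x_i(v)>0$ for all $v\in X_i$ and
\[
|f_{i,a}(X_i)-\ip{f_{i,a}}{x_i}|\le d\qquad(i\in[n],\ a\in[3]).
\]
\end{lemma}
\begin{proof}
Fix a category $C$, and consider two laminar families on $[n]\times C$. The first consists of the sets $\{i\}\times S$, where $S$ is a prefix of $C$. The second consists of the sets $[n]\times\{v\}$ for $v\in C$. Apply Lemma~\ref{lem:laminar} to the restriction of $x$. Each vector $y$ in the resulting convex combination assigns every good of $C$ once, gives each agent $s_C$ goods, and vanishes wherever $x$ does. It also satisfies $|y_i(S)-x_i(S)|\le1$ for every prefix $S$ of $C$.

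On $C$, a monotone function is a convex combination of characteristic vectors of prefixes, the empty prefix included. Therefore the error vector
\[
\Bigl(\sum_{v\in C}f_{i,a}(v)\bigl(y_i(v)-x_i(v)\bigr)\Bigr)_{i\in[n],\,a\in[3]}
\]
lies in $[-1,1]^{3n}$. Let $Z_C$ be the set of these error vectors. Its convex hull contains the origin. Lemma~\ref{lem:balance} selects one $y$ for each category so that the total error in every coordinate is at most $\kappa\sqrt{3n}\le d$. The selected vectors form the desired allocation.
\end{proof}

We now choose the functions. Let $\tau_i$ attain the maximum in $\pi(x_i,p)$. Let $T_i$ be the shortest prefix of $V$ with $x_i(T_i)\ge3d$. It exists because $x_i(C_0)\ge3d$, and it satisfies $x_i(T_i)<3d+1$. Let $\sigma_i$ be the price of the last good of $T_i$. Apply Lemma~\ref{lem:round} to
\[
f_{i,1}:=p^{\tau_i}/\tau_i,\qquad f_{i,2}:=p^{\sigma_i}/\sigma_i,\qquad f_{i,3}:=\chi_{T_i},
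\]
where $p^0/0$ means the zero function. Let $(X_1,\dots,X_n)$ be the resulting allocation.

\begin{lemma}\label{lem:price}
For every $i\in[n]$, we have $|X_i\cap T_i|\le4d$ and $p(X_i\setminus T_i)\le P\le p(X_i)$.
\end{lemma}
\begin{proof}
The bound for $f_{i,3}$ gives $2d\le|X_i\cap T_i|<4d+1$. The bound for $f_{i,1}$ gives
\[
p(X_i)\ge p^{\tau_i}(X_i)\ge\ip{p^{\tau_i}}{x_i}-d\tau_i=P .
\]
The function $p^{\sigma_i}$ equals $\sigma_i$ on $T_i$ and equals $p$ outside $T_i$. Hence the bound for $f_{i,2}$ gives
\[
p(X_i\setminus T_i)=p^{\sigma_i}(X_i)-\sigma_i|X_i\cap T_i|
\le\ip{p^{\sigma_i}}{x_i}+d\sigma_i-2d\sigma_i\le\pi(x_i,p)=P .\qedhere
\]
\end{proof}

The allocation lies in the support of $x$, so it satisfies \eqref{eq:cs} and is optimal for $({\rm W}(\lambda))$. For agents $i$ and $j$, dual feasibility, Lemma~\ref{lem:price}, and \eqref{eq:cs} give, in this order,
\[
\lambda_iw_i(X_j\setminus T_j)\le p(X_j\setminus T_j)+\sum_{C\in\C}s_Cq_{i,C}
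\le p(X_i)+\sum_{C\in\C}s_Cq_{i,C}=\lambda_iw_i(X_i).
\]
Since $\lambda_i>0$ and $|X_j\cap T_j|\le4d$, the allocation is EF$4d$. We have proved Theorem~\ref{thm:yes}(1) in the following form.

\begin{theorem}
For every partition matroid, $({\rm F}^n_k)$ has a solution with $k=4\lceil\kappa\sqrt{3n}\rceil$.
\end{theorem}

\section{Solving $({\rm P}^2_1)$ via complementary bases}\label{sec:two}

Let $n=2$, and let $M$ have rank $r\ge1$ and be represented by a matrix $A$ with $r$ rows over a field of characteristic zero. Since an allocation exists, $|V|\le2r$. The field is infinite, so we can append $2r-|V|$ columns in general position and regard them as worthless goods. Every old allocation extends to a new one, and every new allocation restricts to an old one, with the same values. We may therefore assume that $|V|=2r$.

Call $X\subseteq V$ \emph{splitting} if both $X$ and $V\setminus X$ are bases. The allocations are the pairs $(X,V\setminus X)$ with $X$ splitting. Like Oki and Schwarcz~\cite{OS}, we study exchanges between such pairs through Grassmann--Pl\"ucker relations. For indeterminates $t=(t_v)_{v\in V}$, write
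\[
\det\begin{pmatrix}A\,\mathrm{diag}(t)\\A\end{pmatrix}=\sum_{|X|=r}c(X)\prod_{v\in X}t_v .
\]
By Laplace expansion, $c(X)\ne0$ if and only if $X$ is splitting. Adding the same scalar to all $t_v$ amounts to row operations that preserve the determinant. Its partial derivatives therefore sum to zero, that is,
\begin{equation}\label{eq:gp}
\sum_{v\in V\setminus K}c(K+v)=0\qquad(K\subseteq V,\ |K|=r-1).
\end{equation}

For efficiency, it is not enough that some splitting set is fair. We need this for every splitting set that is as even as possible.

\begin{lemma}\label{lem:gap}
Let $w\colon V\to\R_+$ and $g(X):=w(V\setminus X)-w(X)$. Suppose that $X^*$ minimizes $|g|$ among the splitting sets and that $G:=g(X^*)>0$. Then some $v\in V\setminus X^*$ has $w(v)\ge G$.
\end{lemma}
\begin{proof}
Put $H:=\{v\in V\mid w(v)\ge G\}$, and assume for contradiction that $H\subseteq X^*$. Let $\U$ be the family of splitting sets $X$ with $H\subseteq X$ and $g(X)\ge G$. It contains $X^*$, and has the following property.
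\begin{itemize}
\item[$(*)$] If $X\in\U$, $u\in X\setminus H$, $v\notin X$, and $X-u+v$ is splitting, then $X-u+v\in\U$.
\end{itemize}
Indeed, $v\notin H$, so $g(X-u+v)\ge g(X)-2w(v)>-G$. The minimality of $G$ then forces $g(X-u+v)\ge G$.

List $V\setminus H$ as $v_1,\dots,v_m$ in nondecreasing order of $w$. Choose $X\in\U$ maximizing $\sum_{v_a\in X}2^a$. We claim that
\begin{equation}\label{eq:ballot}
|X\cap S|\le|S|/2\qquad\text{for every set $S=\{v_1,\dots,v_b\}$.}
\end{equation}
Suppose that $j:=|X\cap S|>|S|/2$ for such a set $S$. For a $j$-element subset $Y$ of $S$, define $\varphi(Y):=c((X\setminus S)\cup Y)$ if $(X\setminus S)\cup Y\in\U$, and $\varphi(Y):=0$ otherwise.

Take a $(j-1)$-element subset $K$ of $S$, and put $K':=(X\setminus S)\cup K$, which contains $H$. If no set $K'+v$ belongs to $\U$, then $\sum_{v\in S\setminus K}\varphi(K+v)=0$ trivially. Otherwise, $(*)$ shows that every splitting set of the form $K'+v$ belongs to $\U$. None of these has $v\notin S$, since it would then have a larger sum $\sum2^a$ than $X$. By \eqref{eq:gp}, we again obtain
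\[
\sum_{v\in S\setminus K}\varphi(K+v)=\sum_{v\in V\setminus K'}c(K'+v)=0 .
\]
Lemma~\ref{lem:inclusion} gives $\varphi=0$, whereas $\varphi(X\cap S)=c(X)\ne0$. This proves \eqref{eq:ballot}.

By \eqref{eq:ballot}, the $a$th element of $V\setminus X$ precedes the $a$th element of $X\setminus H$ in the list, for each $a\le r-|H|$. The remaining $|H|$ elements of $V\setminus X$ are lighter than every element of $H$. Hence $w(V\setminus X)\le w(X)$, which contradicts $g(X)\ge G>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:yes}(2)]
Agent $i$ has no positive envy exactly when $w_i(X_i)\ge w_i(V)/2$. Pareto improvements preserve this condition. Thus, if some allocation is envy-free, then some PO allocation is envy-free.

Otherwise, in every allocation both agents strictly prefer the same bundle, since in any other case one of the two assignments of the bundles is envy-free. Among the allocations in which the preferred bundle is $X_2$, choose one that maximizes $w_1(X_1)$ and, subject to this, $w_2(X_2)$. A Pareto improvement would still give agent $2$ more than $w_2(V)/2$, and hence the preferred bundle. This contradicts the choice, so the allocation is PO.

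Agent $2$ has no positive envy. For $w=w_1$, the set $X_1$ minimizes $|g|$ among all splitting sets, because complementation changes only the sign of $g$. By Lemma~\ref{lem:gap}, the envy of agent $1$ is at most her value for one good of $X_2$.
\end{proof}

\section{The infeasibility of $({\rm P}^n_k)$ and $({\rm F}^n_k)$}\label{sec:no}

We now show that the results of the last two sections cannot be extended, by proving Theorem~\ref{thm:no}.

\subsection{Wheels and $({\rm P}^n_k)$}

Fairness and efficiency are known to conflict in nonconvex economies~\cite{Var}. We produce a nonconvexity from a wheel. Partitions of a wheel into two spanning trees come in two orientations; see, e.g., \cite{BMS}. The same phenomenon occurs for $n$ trees when the spokes are multiplied.

Let $n\ge3$ and $L\ge2$. Take a hub $o$ and rim vertices $u_1,\dots,u_{2L}$, with indices modulo $2L$. Join each $u_a$ to $o$ by $n-1$ parallel \emph{spokes}, and to $u_{a+1}$ by a \emph{rim edge} $e_a$. The goods are these $2nL$ edges. We call $u_a$ and $e_a$ \emph{odd} or \emph{even} according to the parity of $a$. The values are as follows.
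\begin{center}
\begin{tabular}{l|cccc}
&spoke at an&spoke at an&odd&even\\
&odd vertex&even vertex&rim edge&rim edge\\\hline
agent $1$&2&1&0&0\\
agent $2$&1&2&0&0\\
agents $3,\dots,n$&1&1&0&1
\end{tabular}
\end{center}

We treat two matroids at once. One is the graphic matroid of this graph. The other is the transversal matroid in which a set of edges is independent if its members can be attached to distinct rim vertices, each edge to one of its own ends. Both have rank $2L$.

The \emph{forward orientation} attaches every $e_a$ to $u_a$, and the \emph{backward orientation} attaches every $e_a$ to $u_{a+1}$. A \emph{plan} consists of an orientation and an owner for each rim edge. It distributes the goods as follows. At each rim vertex, the attached rim edge goes to its owner, and each of the other $n-1$ agents receives one spoke. We do not distinguish between parallel spokes.

\begin{lemma}\label{lem:plan}
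For either matroid, every allocation arises from a plan. Conversely, every plan in which no agent owns the whole rim gives an allocation.
\end{lemma}
\begin{proof}
Since $|V|=2nL$, every bundle of an allocation is a base. The edges of a base can be attached bijectively to the rim vertices. For the transversal matroid this is the definition. For the graphic matroid, attach each edge of a spanning tree to its end farther from $o$ in the tree.

In total, $n$ edges are attached to each rim vertex, one from each bundle. They include its $n-1$ spokes, and hence exactly one rim edge. If $e_a$ is attached to $u_{a+1}$, then $e_{a+1}$ must be attached to $u_{a+2}$. The attachment of the rim edges is therefore one of the two orientations.

Conversely, a plan gives each agent one edge at each rim vertex, which is a base of the transversal matroid. If she does not own the whole rim, then following her edges from any rim vertex leads to a spoke, and so to $o$. Her bundle is then also a spanning tree.
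\end{proof}

The odd rim edges are a burden for everybody. In the forward orientation, such an edge costs agent $1$ twice as much as it costs agent $2$, and in the backward orientation the roles are reversed. Fairness forces the two agents to carry nearly equal numbers of these edges. The next lemma shows that the opposite orientation then always offers a Pareto improvement.

\begin{lemma}\label{lem:wheel}
Let $k>0$ be real and $L>3nk$. Suppose that, in an allocation, every envy of agents $1$ and $2$ is at most $2k$, and every envy of the other agents is at most $k$. Then the allocation is not PO.
\end{lemma}
\begin{proof}
Assume that such an allocation $(X_1,\dots,X_n)$ is PO, and take a plan for it. The reflection $u_a\mapsto u_{3-a}$ changes the parity of each rim vertex, keeps the parity of each rim edge, and exchanges the orientations. Together with the exchange of agents $1$ and $2$, it is a symmetry of the instance. We may therefore assume that the orientation is forward.

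Let $t_i$ be the number of odd rim edges owned by agent $i$, so that $\sum_it_i=L$. For $j\ge3$ we have $w_j(X_i)=2L-t_i$, and hence
\begin{equation}\label{eq:tj}
t_j\le t_1+k\qquad(j\ge3).
\end{equation}
In particular, no agent $j\ge3$ owns all the odd rim edges.

Suppose that agent $1$ or $2$ owns an even rim edge, and make agent $3$ its owner instead. No agent owns the whole rim in the new plan, so it gives an allocation. The former owner gains a spoke, and the values of all other agents are unchanged. This contradicts PO. Thus agents $1$ and $2$ own no even rim edge, and
\[
w_1(X_1)=3L-2t_1,\qquad w_2(X_2)=3L-t_2,\qquad w_2(X_1)=3L-t_1 .
\]
The bound on the envy of agent $2$ gives $t_2\le t_1+2k$. Combining this with \eqref{eq:tj}, we obtain $3nk<L\le nt_1+nk$. Hence $t_1>2k$, and so
\begin{equation}\label{eq:t2}
t_2<2t_1 .
\end{equation}

Now switch to the backward orientation, and transfer $s:=\min\{t_1,t_2\}$ odd rim edges from agent $2$ to agent $1$. Still no agent owns the whole rim, so we obtain an allocation $(Y_1,\dots,Y_n)$. The values of agents $3,\dots,n$ are unchanged. The odd rim edges are now attached to even vertices, so
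\[
w_1(Y_1)=3L-(t_1+s),\qquad w_2(Y_2)=3L-2(t_2-s).
\]
If $t_2<t_1$, then agent $1$ gains $t_1-t_2>0$ and agent $2$ gains $t_2\ge0$. If $t_2\ge t_1$, then the value of agent $1$ is unchanged and agent $2$ gains $2t_1-t_2$, which is positive by \eqref{eq:t2}. Both cases contradict PO.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:no}(1)]
Take $L=3nk+1$. Allocations exist by Lemma~\ref{lem:plan}. A good is worth at most $2$ to agents $1$ and $2$, and at most $1$ to the others. Thus every EF$k$ allocation satisfies the hypothesis of Lemma~\ref{lem:wheel}, and is not PO.
\end{proof}

\begin{remark}
The example also excludes multiplicative approximations close to one. Call an allocation $\alpha$-EF1 if the inequality in the definition of EF1 holds in the weaker form $w_i(X_i)\ge\alpha\,w_i(X_j\setminus R)$, where $0<\alpha\le1$. Let $n=3$. A bundle is worth at most $3L$ to agents $1$ and $2$, and at most $2L$ to agent $3$. Hence an $\alpha$-EF1 allocation satisfies the envy bounds of Lemma~\ref{lem:wheel} with $k=2(1-\alpha)L+1$. If $\alpha>17/18$ and $L$ is large, then $L>9k$, so no allocation is both $\alpha$-EF1 and PO.
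\end{remark}

\subsection{Hadamard matrices and $({\rm F}^n_k)$}

The second construction uses many exchange cycles, each passing through many agents. They are arranged according to a Hadamard matrix, the classical source of discrepancy lower bounds~\cite{Spe}. Discrepancy has been linked to envy among groups of agents by Manurangsi and Suksompong~\cite{MSuk}. Here EF1 alone is attainable, and it is efficiency that forces the discrepancy.

Let $1\le k<\sqrt{(n-1)/2}$, and let $m$ be the largest power of two with $m\le n$. Then $m\ge4$ and $m-1\ge(n-1)/2$. Delete the all-one row of the Sylvester--Hadamard matrix of order $m$. The remaining rows $h_1,\dots,h_{m-1}\in\{\pm1\}^m$ form an orthogonal basis of the space of vectors with sum zero.

For each $c\in[m-1]$, create $2k+1$ categories of capacity one in the following way. Seat the agents $1,\dots,m$ around a circle so that the signs $h_c(i)$ alternate. Place one good between each two neighbors, and color these $m$ goods alternately red and white. There are $N:=(m-1)(2k+1)$ categories in all.

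Fix $0<\varepsilon<1/N$. Agent $i\le m$ values a red good at $1$ and a white good at $0$, and adds $\varepsilon$ if the good lies next to her seat. The agents $i>m$ value every good at zero.

In each category, there are exactly two ways to give all seated agents an adjacent good, clockwise and counterclockwise. One gives the red goods to the agents with $h_c(i)=1$, and the other to those with $h_c(i)=-1$. Call an allocation \emph{regular} if it uses one of these ways in every category. In a regular allocation, agent $i\le m$ receives
\begin{equation}\label{eq:red}
\frac N2+\frac12\sum_{c=1}^{m-1}a_ch_c(i)
\end{equation}
red goods, where each $a_c$ is a sum of $2k+1$ signs and hence is odd. By randomizing, we can realize \eqref{eq:red} in expectation for any real numbers $a_c$ with $|a_c|\le2k+1$.

\begin{lemma}\label{lem:regular}
Let $(X_1,\dots,X_n)$ be EF$k$ and fPO, and let $\rho_i$ be the number of red goods in $X_i$. Then $|\rho_i-\rho_j|\le k$ for all $i,j\in[m]$, and the allocation is regular.
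\end{lemma}
\begin{proof}
For $i,j\in[m]$, EF$k$ gives $\rho_j-k\le w_i(X_i)\le\rho_i+\varepsilon N<\rho_i+1$. This proves the first assertion.

Let $\bar\rho$ be the mean of $\rho_1,\dots,\rho_m$, and put $y_i:=\rho_i-\bar\rho$ for $i\in[m]$. There are $Nm/2$ red goods, so $\bar\rho\le N/2$. The vector $y$ has sum zero and $\|y\|_\infty\le k$. Hence $y=\frac12\sum_ca_ch_c$, where $a_c=2\ip y{h_c}/m$ satisfies $|a_c|\le2k$.

Some distribution over regular allocations therefore gives each agent $i\le m$ the expected value
\[
N/2+y_i+\varepsilon N\ \ge\ \rho_i+\varepsilon N\ \ge\ w_i(X_i).
\]
The other agents are indifferent. By fPO, equality holds throughout. Thus every seated agent has an adjacent good in all $N$ categories.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:no}(2)]
Suppose that $({\rm F}^n_k)$ has a solution, and define $y$ as in the preceding proof. By Lemma~\ref{lem:regular} and \eqref{eq:red}, we have $y=\frac12\sum_ca_ch_c$ with odd integers $a_c$. Orthogonality gives
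\[
\|y\|_2^2=\frac m4\sum_{c=1}^{m-1}a_c^2\ge\frac{m(m-1)}4 .
\]
On the other hand, the entries of $y$ have mean zero and lie in an interval of length $k$, so $\|y\|_2^2\le mk^2/4$. Hence $k^2\ge m-1\ge(n-1)/2$, contrary to the choice of $k$.
\end{proof}

\section{Discussions}\label{sec:disc}

We have seen that, for complete allocations under a matroid constraint, efficiency can force arbitrarily large envy among three agents. The following neighboring questions remain open.
\begin{itemize}
\item Is $({\rm P}^n_1)$ always solvable for partition matroids? Theorem~\ref{thm:yes}(1) solves $({\rm P}^n_k)$ for $k=O(\sqrt n)$. By Theorem~\ref{thm:no}(2), any bound of smaller order must use PO allocations that are not fPO.
\item Are EF1 and PO compatible under every matroid if the output may discard goods? Theorem~\ref{thm:no}(1) remains valid when incomplete allocations are admitted only as competitors in the definition of PO. If the output itself may be incomplete, however, discarding one rim edge lets the two orientations coexist, and our argument no longer applies.
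\item Does Theorem~\ref{thm:yes}(2) hold for all matroids? It would suffice to prove Lemma~\ref{lem:gap} without a representation.
\end{itemize}
Finally, the proof of Theorem~\ref{thm:yes}(1) relies on a fixed-point theorem. We do not know whether an allocation with the same guarantee can be computed in polynomial time.

\end{document}
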